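\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\cc{\mathbb C}\def\zz{\mathbb Z}\def\qq{\mathbb Q}
\def\qb{\overline{\mathbb Q}}\def\var{\varepsilon}\def\wt{\widetilde}
\def\tq{\tilde q}\def\mce{\mathcal E}\def\mcu{\mathcal U}
\def\ga{\mathfrak a}\def\dd{\mathsf d}
\def\diag{\operatorname{diag}}\def\tr{\operatorname{tr}}

\title{On transcendence of constrictions of phase-lock areas in the model of overdamped Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The overdamped Josephson junction is modeled by a family of differential equations on the two-torus with three parameters: the {\it abscissa} $B$, the {\it ordinate} $A$ and the {\it frequency} $\omega$. Its {\it phase-lock areas} are infinite chains of domains. The points off the abscissa axis where neighboring domains meet are called {\it constrictions}. As $\omega\to\infty$, their rescaled ordinates tend to zeros of Bessel functions, which are transcendental by Siegel's theorem of 1929. We prove the analogous theorem for the nonlinear model: {\it at no constriction are $A$ and $\omega$ both algebraic.} More generally, a two-dimensional linear system over $\qb$ with two irregular non-resonant singular points of Poincar\'e rank 1 and trivial monodromy always has an elementary solution. This also gives transcendence of the exact quasienergy crossings of the driven two-level system. The proof uses isomonodromic deformation and an auxiliary polynomial on the phase space of the Painlev\'e 3 equation.
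\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Phase-lock areas and their constrictions: history and main results}

The overdamped Josephson junction is described by the equation
\begin{equation}\frac{d\phi}{dt}=-\sin\phi+B+A\cos\omega t,\qquad \omega>0.\label{jos}\end{equation}
Its {\it rotation number} is $\rho(B,A)=\lim_{t\to+\infty}\phi(t)/(\omega t)$. A level set $L_r=\{\rho=r\}$ with non-empty interior is called a {\it phase-lock area}, and the line $\Lambda_r=\{B=r\omega\}$ is its {\it axis}. The following facts are known.

1) Phase-lock areas occur only for $r\in\zz$ (V.M.Buchstaber, O.V.Karpov, S.I.Tertychnyi \cite{bkt}).

2) The boundary of $L_r$ has Bessel asymptotics, and $L_r$ is an infinite chain of domains separated by points (A.V.Klimenko, O.L.Romaskevich \cite{kr}). The separating points with $A\ne0$ are the {\it constrictions}.

3) The constrictions of $L_r$ lie in $\Lambda_r$. This was proved by Yu.P.Bibilo and A.A.Glutsyuk \cite{big}, after partial results in \cite{gkfs,g1}. The other points of $\partial L_r\cap\Lambda_r$ are called {\it simple intersections}.

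4) The ordinates of the simple intersections are roots of an explicit polynomial with coefficients in $\qq(\omega)$, see \cite{bt1,bg2} and \cite[remark 1.11]{g1}. The ordinates of the constrictions are described only as zeros of a function given by an infinite matrix product \cite{bt2,bg1}.

5) As $\omega$ varies, the constrictions trace analytic curves. In the coordinate $A/\omega$, their limit points as $\omega\to\infty$ are zeros of the Bessel function $J_r$ \cite{g2}. See \cite{g3} for the limit $\omega\to0$, and \cite{te} for isomonodromic transport of constrictions.

C.L.Siegel \cite{si} proved that the non-zero roots of $J_r$ are transcendental. In view of 4) and 5), it is natural to ask whether a constriction can be an algebraic point. We show that it cannot.

\begin{theorem}\label{tmain} Let $(B,A)$ be a constriction of equation (\ref{jos}) with frequency $\omega$. Then at least one of the numbers $A$, $\omega$ is transcendental.
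\end{theorem}

Together with 4), this gives an arithmetic characterization of constrictions.

\begin{corollary} Let $\omega$ be algebraic. A point of $\partial L_r\cap\Lambda_r$ is a constriction if and only if its ordinate is transcendental.
\end{corollary}

In the variable $z=e^{i\omega t}$, equation (\ref{jos}) is the projectivization of the system
\begin{equation}Y'=\begin{pmatrix}-\frac lz-\mu(1+\frac1{z^2})&\frac cz\\ \frac cz&0\end{pmatrix}Y,\qquad l=\frac B\omega,\quad \mu=\frac A{2\omega},\label{tty}\end{equation}
with $c=\frac1{2i\omega}$. This system is equivalent to a double confluent Heun equation. At a constriction $l\in\zz$ and the monodromy is trivial \cite[theorem 2.5]{g1}. We deduce Theorem \ref{tmain} from a general statement about such systems. A solution is called {\it elementary} if it equals $z^ae^{b/z+b'z}$ times a non-zero polynomial vector.

\begin{theorem}\label{tlin} Let $Y'=M(z)Y$ be a two-dimensional system with coefficients in $\qb[z,z^{-1}]$. Suppose that at $0$ it has a formal fundamental matrix
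$$H(z)\diag(z^{a_1}e^{b_1/z},z^{a_2}e^{b_2/z}),\qquad H\in GL_2(\cc((z))),\quad b_1\ne b_2,$$
and that the same holds at $\infty$ in the coordinate $1/z$. If its monodromy is scalar, then it has an elementary solution.
\end{theorem}

The theorem also applies to the driven two-level system
\begin{equation}2i\dot\psi=\begin{pmatrix}B+A\cos\omega t&\Delta\\ \Delta&-B-A\cos\omega t\end{pmatrix}\psi\label{two}\end{equation}
with real parameters and $A\Delta\ne0$. An {\it exact quasienergy crossing} is a parameter value at which its monodromy is scalar; see \cite{kc} for a recent study.

\begin{corollary}\label{ctwo} At every exact quasienergy crossing of system (\ref{two}), at least one of the numbers $A/\omega$, $\Delta/\omega$ is transcendental.
\end{corollary}

\begin{remark} For rational parameters, the entire solution of the Heun equation at a constriction would be an E-function, and Y.Andr\'e's theory \cite{an} would apply. For algebraic parameters this argument fails, since the Galois conjugates of a convergent formal solution may diverge. The Siegel--Shidlovskii theorem does not apply either: the dependence on $\mu$ is governed by a nonlinear equation.
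\end{remark}

\subsection{The key lemma. Plan of the proof}

The nonlinear equation in question is the Painlev\'e 3 equation
\begin{equation}\Big(s\frac d{ds}\Big)^2\log f=2s\,(f-f^{-1}).\label{p3}\end{equation}
For every $\xi\in\cc^*$ it has a unique power series solution $f_\xi$ with $f_\xi(0)=\xi$. This solution is meromorphic on $\cc$, see Proposition \ref{ptau}.

\begin{lemma}[key lemma]\label{lkey} Let $\xi\in\cc\setminus\{0,\pm1\}$ and $s_0\in\qb\setminus\{0\}$. Then some Laurent coefficient of $f_\xi$ at $s_0$ is transcendental.
\end{lemma}

In Section 2 we deduce the main results from the key lemma. The number $\xi$ is determined by the transition matrix between the canonical solution bases at $0$ and $\infty$, which was studied in \cite{g1}. Nothing is known about its arithmetic nature, and this is the main difficulty.

The key lemma is proved in Sections 3--5. We construct a polynomial that almost vanishes, with high multiplicity, along the surface formed by all the solutions $f_\xi$. The size of its leading coefficient at $s=0$ is controlled by the tau function, and the denominator by tridiagonal determinants. The main terms of these two estimates cancel. If the lemma were false, the polynomial would have a zero of high order at $s_0$, and the leading coefficient would be much smaller. This implies first that $\xi$ is algebraic, and then a contradiction.

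Several ideas come from earlier work. Isomonodromic deformation of constrictions was introduced in \cite{big}. The balance of sizes and denominators goes back to Siegel \cite{si}; see \cite{bo} for foliations. Jensen's formula was used in a similar way in \cite{bdgp}. The zero estimate follows Nesterenko's method \cite{ne}, applied on Okamoto's space of initial conditions \cite{okso}. Lemma \ref{lgel} is a version of Gel'fond's criterion with multiplicities, which is due to M.Laurent and D.Roy \cite{lr}.

\section{Isomonodromic deformation. Reduction to the key lemma}

\subsection{Proof of Theorem \ref{tlin}}

{\bf Step 1: normalization.} The formal fundamental matrices can be chosen over $\qb$. The monodromy is the product of the diagonal formal monodromy and two unipotent Stokes matrices of opposite triangular types. Since it is scalar, the Stokes matrices are trivial, the formal monodromy is scalar, and the formal series converge.

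Set $\sigma_3=\diag(1,-1)$. Multiply the solutions by a scalar function $z^ae^{b/z+b'z}$ and rescale $z$, using algebraic constants only. We get a single-valued fundamental matrix
$$\Phi=H_0e^{r_0\sigma_3/z}C_0^{-1}=H_\infty e^{r_0\sigma_3z}C_\infty^{-1},\qquad r_0\in\qb\setminus\{0\}.$$
Here, for $\nu=0,\infty$, the matrix $C_\nu$ is constant, and $H_\nu$ is meromorphic at $\nu$ with algebraic Laurent coefficients.

Set $J_\nu=C_\nu\sigma_3C_\nu^{-1}$. Applying $\Phi$ to a common eigenvector of $J_0$ and $J_\infty$ gives an elementary solution. Suppose that there is no common eigenvector. Then $\tr J_0J_\infty\ne\pm2$, and in a suitable eigenbasis of $J_0J_\infty$ one has
$$J_0=\begin{pmatrix}0&\xi\\ \xi^{-1}&0\end{pmatrix},\qquad J_\infty=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \xi\ne0,\pm1.$$

{\bf Step 2: deformation.} Consider the Birkhoff factorization problem
$$Y(z,r)=Y_0e^{rJ_0/z}=Y_\infty e^{rJ_\infty z},\qquad Y_\infty(\infty,r)=Id.$$
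Here $Y_0$ and $Y_\infty$ are to be holomorphic and invertible for $z\ne\infty$ and $z\ne0$ respectively. The problem is solvable for $r=0$. Hence, it has a unique solution for all $r$ outside a discrete set not containing $0$, and the solution is meromorphic in $r\in\cc$ \cite{ma}.

By uniqueness, $Y(-z,r)=\sigma_3Y(z,r)\sigma_3$. Thus $G=Y_0(0,r)$ is diagonal and
$$U=GJ_0G^{-1}=\begin{pmatrix}0&f\\ f^{-1}&0\end{pmatrix},\qquad f|_{r=0}=\xi.$$
Write $Y_\infty J_\infty Y_\infty^{-1}=J_\infty+V/z+\dots$. Comparing the expansions at $0$ and $\infty$ gives
$$Y_zY^{-1}=r\Big(J_\infty+\frac Vz-\frac U{z^2}\Big),\qquad Y_rY^{-1}=J_\infty z+V+\frac Uz,\qquad G_rG^{-1}=2V.$$
Therefore $V=\frac{f_r}{4f}\sigma_3$. The term with $z^{-1}$ in the compatibility condition reads $(rV)_r=2r[U,J_\infty]$, that is,
$$(rf_r/f)_r=8r(f-f^{-1}).$$
This is equation (\ref{p3}) with $s=r^2$. By uniqueness of the power series solution, $f=f_\xi(r^2)$.

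{\bf Step 3: algebraicity at $r_0$.} Set $\hat Y_\nu=Y_\nu C_\nu$, and expand
$$T=Y\Phi^{-1}=\hat Y_0e^{(r-r_0)\sigma_3/z}H_0^{-1}=\hat Y_\infty e^{(r-r_0)\sigma_3z}H_\infty^{-1}$$
in powers of $r-r_0$. The coefficients of $T$ and $T^{-1}$ are holomorphic on $\cc^*$ and meromorphic at $0$ and $\infty$. So they are Laurent polynomials in $z$.

Let an automorphism $g$ of $\cc$ over $\qb$ act on all the numerical coefficients. Then
$$g(T)T^{-1}=g(\hat Y_0)\hat Y_0^{-1}=g(\hat Y_\infty)\hat Y_\infty^{-1}.$$
This series contains neither negative nor positive powers of $z$, so it does not depend on $z$. Hence, $g$ fixes the matrix $N=\hat Y_\infty(\infty,r)^{-1}\hat Y_0(0,r)$ and the series
$$f+f^{-1}=\tr(N\sigma_3N^{-1}\sigma_3).$$
As $g$ is arbitrary, $f+f^{-1}$ has algebraic Laurent coefficients at $r_0$. Then so does $f$. This contradicts Lemma \ref{lkey} with $s_0=r_0^2$. Theorem \ref{tlin} is proved.

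\subsection{Proof of Theorem \ref{tmain} and Corollary \ref{ctwo}}

\begin{proposition}\label{pel} Let $l\in\zz_{\ge0}$ and $c\mu\ne0$. The second component of an elementary solution of (\ref{tty}) equals $e^{\mu/z}$ times a polynomial in $1/z$ of degree $l-1$. In particular, such a solution can exist only for $l\ge1$.
\end{proposition}

\begin{proof} Write the second component as $e^{b/z+b'z}g(z)$ and compare it with the formal solutions. At $0$ we find $b=0$ or $b=\mu$, and the lowest exponent in $g$ is $0$ or $1-l$ respectively. At $\infty$ we find $b'=0$ or $b'=-\mu$, and the highest exponent is $0$ or $-1-l$ respectively. Hence, $b'=0$. If also $b=0$, then the second component is constant, and (\ref{tty}) gives $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}] By symmetry we can assume $B\ge0$, $A>0$. Suppose that $A$ and $\omega$ are algebraic. Since $l\in\zz$, Theorem \ref{tlin} gives an elementary solution of (\ref{tty}). Let $v$ be its second component. By Proposition \ref{pel}, $l\ge1$ and $e^{\mu z}v(-1/z)$ is a non-zero polynomial. It solves the conjugate Heun equation, see \cite[subsection 2.3]{g1}. But at a constriction with $l\ge1$, $A>0$ that equation has no polynomial solution, by \cite[theorem 3.10]{bg1}; see also \cite[theorem 2.6]{g1}. This is a contradiction.
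\end{proof}

\begin{proof}[Proof of Corollary \ref{ctwo}] We can assume $B\ge0$. Multiplying $\psi$ by a scalar function $z^ae^{b/z+b'z}$ transforms (\ref{two}) to (\ref{tty}) with $c=-\frac\Delta{2\omega}$. At a crossing the formal monodromy is scalar, so $l\in\zz$. If $\mu,c\in\qb$, Theorem \ref{tlin} gives an elementary solution $(\psi_1,\psi_2)$. Then $(-\bar\psi_2,\bar\psi_1)$, taken for real $t$, is an independent elementary solution. But by Proposition \ref{pel}, all the elementary solutions are proportional to one formal solution at $0$.
\end{proof}

\section{The Painlev\'e 3 vector field. Zero estimate}

\subsection{Polynomials with bounded poles}

Set $q=sf$, $\tq=s/f$ and $y=sf'/(2f)$. Equation (\ref{p3}) becomes the vector field $\delta=s\frac d{ds}$ given by
\begin{equation}\delta q=(1+2y)q,\qquad \delta\tq=(1-2y)\tq,\qquad \delta y=q-\tq.\label{vf}\end{equation}
It has the symmetry $(q,\tq,y)\mapsto(\tq,q,-y)$, which we denote by a tilde. From now on we set
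$$t=q\tq=s^2,\qquad \bar h=y^2-q-\tq,\qquad h=\bar h+y,\qquad \tilde h=\bar h-y.$$
The functions $t$, $h$, $w=1/q$ and $v=(1+2y)/q$ embed $\{t\ne0\}$ into the smooth affine threefold
\begin{equation}\mcu=\{v^2=w^2(1+4h+4tw)+4w,\ \ t\ne0\}.\label{cub}\end{equation}
The fibers $t=const$ of $\mcu$ are also smooth. The vector field extends to $\mcu$:
\begin{equation}\delta t=2t,\quad \delta h=-2tw,\quad \delta w=-v,\quad \delta v=-2-(1+4h)w-6tw^2.\label{vfu}\end{equation}
The added divisor $\Theta=\{w=v=0\}$ has coordinates $(t,h)$ and local equation $v=0$. Along it, $q$ has a double pole, $\tq$ has a double zero, $y=2/v+O(1)$, and $\delta v=-2+O(v)$. The symmetry gives a second chart $\wt\mcu$ with a divisor $\wt\Theta$.

Give $q$, $\tq$, $y$ the degrees $2$, $2$, $1$. The {\it top form} of a polynomial is its homogeneous part of highest degree. Let $\mce(D,W)$ be the space of those polynomials in $\cc[q,\tq,y]$ of degree at most $W$ that have no pole on $\Theta$ and a pole of order at most $D$ on $\wt\Theta$. They are regular functions on $\mcu$.

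\begin{lemma}\label{lsp} (a) The top form of each element of $\mce(D,W)$ is a combination over $\cc[t,\bar h]$ of the monomials $\tq^i$ with $0\le2i\le D$ and $\tq^iy$ with $3\le2i+1\le D$. Hence, $\dim\mce(D,W)\le D(W+1)^2$ for $D\ge1$.

(b) $\mce(0,W)\subset\cc[t]$.

(c) The operator $\nabla=\delta+h$ maps $\mce(2,W)$ to $\mce(2,W+2)$.
\end{lemma}

\begin{proof} The ring $\zz[q,\tq,y]$ is free over each of the rings $\zz[t,h]$, $\zz[t,\tilde h]$, $\zz[t,\bar h]$. A common basis, compatible with the degree, consists of $1$, $y$ and $q^i$, $q^iy$, $\tq^i$, $\tq^iy$ for $i\ge1$. These monomials have pairwise distinct orders along $\Theta$, while non-zero elements of $\cc[t,h]$ have order $0$. So a polynomial with no pole on $\Theta$ involves, over $\cc[t,h]$, only the monomials with no pole on $\Theta$. In the same way, the expansion over $\cc[t,\tilde h]$ detects the pole order on $\wt\Theta$. Both restrictions pass to the expansion of the top form over $\cc[t,\bar h]$. This proves (a).

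Let $R\in\mce(0,W)$ have degree $W$ and top form $\Pi(t,\bar h)$. By (a), the part of degree $W-1$ in $R-\Pi(t,h)$ involves only the monomials $\tq^iy$, $i\ge1$. By symmetry, that in $R-\Pi(t,\tilde h)$ involves only $q^iy$, $i\ge1$. These two parts differ by $2y\,\partial\Pi/\partial\bar h$. Hence, $\Pi\in\cc[t]$. Subtracting $\Pi$ and using induction gives (b).

Along $\wt\Theta$ one has $h=-4/\tilde v+O(1)$ and $\delta\tilde v^{-2}=4\tilde v^{-3}+O(\tilde v^{-2})$. So the triple poles in $\nabla R$ cancel, which gives (c).
\end{proof}

\subsection{Tridiagonal determinants and two bases}

Set $d_j=j+(-1)^jy$. Set $(q_j,h_j)=(q,h)$ for odd $j$ and $(q_j,h_j)=(\tq,\tilde h)$ for even $j$. Then (\ref{vf}) is a reduction of the Toda lattice:
$$\delta d_j=q_{j-1}-q_j,\qquad \delta q_j=(d_{j+1}-d_j)q_j.$$
Note that $d_jd_{j+1}+q+\tq=j(j+1)-h_j$.

Define tridiagonal determinants $K_{a,b}$ by $K_{a,a-2}=0$, $K_{a,a-1}=1$ and, for $a\le b$,
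\begin{equation}K_{a,b}=d_bK_{a,b-1}+q_{b-1}K_{a,b-2}=d_aK_{a+1,b}+q_aK_{a+2,b}.\label{rec}\end{equation}
Induction on $b$ gives
\begin{equation}\delta K_{a,b}=q_{a-1}K_{a+1,b}-q_bK_{a,b-1}.\label{dk}\end{equation}
From (\ref{rec}) and $d_{b+2}=d_b+2$ we get, for $a\le b$,
\begin{equation}K_{a,b+2}=\big((b+1)(b+2)-h_{b+1}\big)K_{a,b}-tK_{a,b-2}+2q_bK_{a,b-1}.\label{rec2}\end{equation}
Write $K_k=K_{1,2k}$. Let $\mce_\zz(W)$ be the lattice of the elements of $\mce(2,W)$ with integer coefficients.

\begin{lemma}\label{lbas} In each of the families
$$\text{(I)}\quad t^i\nabla^k1,\ \ t^i\nabla^k\tq;\qquad\qquad \text{(II)}\quad t^iK_k,\ \ t^i\tq\wt K_k\qquad(i,k\ge0),$$
the elements of degree at most $W$ form a basis of $\mce_\zz(W)$. In both families the degrees are $4i+2k$ and $4i+2k+2$. In particular, the rank of $\mce_\zz(W)$ is at least $W^2/16$.
\end{lemma}

\begin{proof} The pole order of $K_{a,b}$ on $\Theta$ is at most the number of true statements among ``$a$ is even'' and ``$b$ is odd''. This follows by induction on $b-a$. If one of the statements is true, use (\ref{rec}) at that end. Otherwise use (\ref{rec2}), or the formula $K_{a,a+1}=a(a+1)-h-\tq$. On $\wt\Theta$ the same holds with the parities reversed. Hence, the elements of (II) of degree at most $W$ lie in $\mce_\zz(W)$. Those of (I) do too, by Lemma \ref{lsp}(c).

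By Lemma \ref{lsp}(a), it remains to check that the top forms of each family are a basis of $\mathcal M=\zz[t,\bar h]\oplus\zz[t,\bar h]\tq$. For (I) they are $t^i\bar h^k$ and $t^i\bar h^k\tq$. By (\ref{rec2}), the top forms of $K_k$ and $\tq\wt K_{k-1}$, $k\ge1$, are congruent modulo $t\mathcal M$ to $\pm(\bar h^k+\bar h^{k-1}\tq)$ and $\pm\bar h^{k-1}\tq$. This settles (II).
\end{proof}

\subsection{Zero estimate}

Fix $\xi\ne0,\pm1$. Let $\Gamma\subset\mcu$ be the trajectory defined by $f_\xi$.

\begin{lemma}\label{lden} The trajectory $\Gamma$ is Zariski dense in $\mcu$.
\end{lemma}

This is a case of the known irreducibility of equation (\ref{p3}), see \cite{okso}. We include a proof.

\begin{proof} The closure of $\Gamma$ is irreducible and $\delta$-invariant. Suppose that it is a curve. Then the meromorphic function $f_\xi$ is algebraic, hence rational. By (\ref{p3}), $f_\xi=\pm1+cs^{-k}+\dots$ at infinity, with $c\ne0$ and $k\ge1$. The two sides of (\ref{p3}) then have orders $s^{-k}$ and $s^{1-k}$, which is impossible.

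Suppose that the closure is a surface $\{G=0\}$, where $G\in\cc[q,\tq,y]$ is irreducible. Then $\delta G/G$ is a polynomial of degree at most $1$. If $m$ is the order of $G$ along $\Theta$, comparing poles gives $\delta G/G=-my+const$. So $G_1=G^2q^m$ satisfies $\delta G_1/G_1=const$. Since $\delta$ is transversal to $\Theta$ and $\wt\Theta$, the function $G_1$ has order zero along both. By Lemma \ref{lsp}(b), $G_1\in\cc[t^{\pm1}]$, so it cannot vanish on $\Gamma$.
\end{proof}

\begin{lemma}\label{lcur} Let $Z\subset\mcu$ be an irreducible algebraic curve, and let $W\ge8$. Then some element of $\mce(2,W)$ has a pole of order at least $W/8$ on the smooth completion of $Z$.
\end{lemma}

\begin{proof} If $t$ is not constant on $Z$, take $t^{\lfloor W/4\rfloor}$. Now let $t$ be constant, and set $k=\lfloor W/2\rfloor-1$.

Suppose that at some point of the completion $w$ is finite and $h$ has a pole. Then $\tq=tw$ is finite. By (\ref{cub}), the pole order of $\tq y=t(v-w)/2$ is at most half that of $h$. So the term $(-h)^k$ dominates in the expansion of $K_k$ over $\cc[t,h]$, and $K_k$ has a pole of order at least $k$. This covers the case $Z\subset\Theta$. By symmetry, if $w$ and $\tilde h$ both have a pole at some point, then $\tq\wt K_k$ has a pole of order at least $k$.

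In the remaining case, every point of the completion lies over $\mcu$ or over $\wt\Theta$. Consider on $Z$ the form
$$\vartheta=(1+2y)\frac{dq}q=d\Big(\frac vw\Big)-\frac{dv}w.$$
Near $\Theta$ the function $1/w-4/v^2$ is regular. Hence, $\vartheta$ has no residues over $\mcu$. By symmetry, $\tilde\vartheta=\vartheta-2dq/q$ has no residues over $\wt\Theta$. Since $q=0$ there, all the residues of $\vartheta$ over $\wt\Theta$ are positive. The residues sum to zero, so no point lies over $\wt\Theta$. Then the affine curve $Z$ is complete, which is impossible.
\end{proof}

Let $P\in\Gamma$ and $t_0=t(P)$. In the ring of holomorphic germs at $P$, let $\ga$ be the ideal of the local trajectory through $P$.

\begin{proposition}\label{pzero} There is an absolute constant $C_*\ge1$ with the following property. If $W\ge8$, $k\ge1$, and a non-zero $R\in\mce(2,W)$ lies in $(t-t_0)^T+\ga^k$, then
$$(T-C_*W)k^2\le C_*W^2.$$
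\end{proposition}

\begin{proof} For $W'\ge8$ the space $\mce(3,W')$ contains $1,t,h,tw,tv$, so it embeds $\mcu$ into a projective space. The Hilbert function of the image is at most $\dim\mce(3j,jW')\le3j(jW'+1)^2$. Hence, the image has degree at most $18W'^2$. Suppose that $Z$ is a component of codimension $i$ and multiplicity $e$ of the common zero set of $i$ elements of $\mce(3,W')$. B\'ezout's inequality \cite[section 12.3]{fu} gives
\begin{equation}e\deg Z\le18W'^2.\label{bez}\end{equation}

We also use the following fact. Let $Z\ni P$, $Z\ne\mcu$, be a component of multiplicity $e$ of the zero set of $R_1,\dots,R_i$. Then some $\nabla^jR_\nu$ with $j\le e$ does not vanish on $Z$. Indeed, $Z$ is not invariant, by Lemma \ref{lden}. So some function $g$ vanishes on $Z$ while $\delta g$ does not. At a generic point of $Z$ one has $g^e\in(R_1,\dots,R_i)$, whereas $\delta^e(g^e)=e!(\delta g)^e\ne0$. It remains to note that $\delta$ and $\nabla$ generate the same ideals.

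We can assume $T\ge1$. Every component of $\{R=0\}$ has multiplicity at most $W$; for $\Theta$ this is seen from the expansion over $\cc[t,h]$. So a generic combination $R_2$ of the $\nabla^jR$, $j\le W$, meets $R$ near $P$ in curves. By (\ref{bez}) with $W'=3W$ and Lemma \ref{lcur}, these curves have multiplicities $O(W)$. Hence, for some $I=O(W)$, a generic combination $R_3$ of the $\nabla^jR$, $j\le I$, vanishes on none of them.

Thus $P$ is an isolated zero of $R,R_2,R_3$. By (\ref{bez}), its multiplicity is $O(W^2)$. If $T>I$, these three functions lie in the ideal $(t-t_0)^{T-I}+\ga^k$, which has codimension $(T-I)k(k+1)/2$. This proves the proposition.
\end{proof}

\section{Expansion at $s=0$. Sizes and denominators}

\subsection{The tau function}

We use the following formula. It was found in \cite{gil} and proved in \cite{bs,gl}. See \cite[subsection 3.1]{ilt} for its statement and for convergence.

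\begin{theorem}\label{tgil} Let $0<\operatorname{Re}\sigma<\frac12$ and $\varkappa\in\cc^*$. Let $\mathsf G$ be the Barnes function. The series
$$\tau(u)=\sum_{j\in\zz}\frac{\varkappa^j}{\mathsf G(1+2\sigma+2j)\,\mathsf G(1-2\sigma-2j)}\sum_{k\ge0}\mathcal B_k(\sigma+j)\,u^{(\sigma+j)^2+k}$$
converges absolutely, and $\zeta=u\tau'/\tau$ satisfies
$$(u\zeta'')^2=4\zeta'^2(\zeta-u\zeta')-4\zeta'.$$
Here $\mathcal B_0=1$, and $\mathcal B_k(\sigma)$ is Nekrasov's sum over the pairs of Young diagrams with $k$ boxes in total. Each of its terms is a positive rational number divided by a product of $k$ factors $(2\sigma+i)^2$, $i\in\zz$.
\end{theorem}

Set $\sigma=\frac14+\frac\var2$ and $u=s^2/16$. By the recurrence for $\mathsf G$, the function $u^{-\sigma^2}\tau$ is proportional to
\begin{equation}F(s,x,\var)=\sum_{j,k}(-x)^jc_j\,\mathcal B_k(\sigma+j)\,(s/4)^{2j^2+j+2k},\label{F}\end{equation}
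evaluated at $x=const\cdot s^{2\var}$. Every non-zero constant occurs. Here
$$c_0=1,\qquad c_{-1}=\frac1{(1-2\sigma)^2},\qquad \frac{c_{j+1}c_{j-1}}{c_j^2}=\frac1{(2\sigma+2j)^4\,((2\sigma+2j)^2-1)^2}.$$
We regard $s,x,\var$ as independent variables, so that $\delta=s\partial_s+2\var x\partial_x$.

\begin{proposition}\label{ptau} (a) One has $F=\sum F_{m,j}(\var)s^mx^j$, where $m\ge2j^2+j$ and $F_{m,j}\in\qq(\var)$. For some constant $C$ and all $|\var|\le\frac14$, one has $\sum_j|F_{m,j}|\le C^m/m!$.

(b) The formulas
$$t=s^2,\qquad h=\var+\var^2+2\delta\log F,\qquad w=-\frac{\delta h}{2t},\qquad v=-\delta w$$
define a holomorphic map $\Psi:\{sF\ne0\}\to\mcu$ that commutes with $\delta$. For this map $\tq=-\delta^2\log F$, and
\begin{equation}q=sx(1+\dots),\qquad \tq=sx^{-1}(1+\dots),\qquad y=\var+\dots,\label{lead}\end{equation}
where the dots are power series in $sx$ and $s/x$ without constant term. In particular, $q/s=f_\xi(s)$ for $x=\xi$, $\var=0$.
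\end{proposition}

\begin{proof} One has $h=4\zeta-\frac14$, and the equation for $\zeta$ is exactly (\ref{cub}). Differentiating it and dividing by $v\not\equiv0$ gives (\ref{vfu}). The monomials in (\ref{F}) are $(sx)^{j^2+j+k}(s/x)^{j^2+k}$. So $F=1-\frac sx((1-2\var)^{-2}+\dots)$, which gives (\ref{lead}).

It remains to prove the bound in (a), which also shows that $F$ is holomorphic. For $\var=0$, $x=-1$ we get the solution $f_{-1}\equiv-1$. Then $h=2s$ and $F=e^s$. All the terms of (\ref{F}) now have positive coefficients, so those at $s^m$ sum to $1/m!$. For general $\var$, each of these coefficients is a constant times $O(m)$ factors $(i+\frac12+\var)^{\pm1}$, $i\in\zz$. Passing from $\var=0$ to $|\var|\le\frac14$ multiplies the modulus of each factor by at most $2$.
\end{proof}

From now on $n$ is a large integer and $W\le n^2$. The constants in $O(\cdot)$ do not depend on $n$. For $R\in\mce(2,W)$ set $\theta=x/\xi-1$ and
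\begin{equation}\hat R=F^2\cdot(R\circ\Psi)=\sum g_{m,i}(x)s^m\var^i=\sum\gamma_{m,i,j}\,s^m\var^i\theta^j=\sum G_{i,j}(s)\var^i\theta^j.\label{hat}\end{equation}
Fix a compact annulus $\mathcal A\subset\cc^*$ containing the unit circle and the disk $|\theta|\le\frac12$. Set
$$\mathcal D_n=\{|s|\le n^2,\ x\in\mathcal A,\ |\var|\le1/4\}.$$

\begin{proposition}\label{psize} Let $R\in\mce_\zz(W)$. Then $\hat R$ is entire in $s$, and $g_{m,i}$ is a rational combination of the powers $x^j$ with $|j|\le\sqrt m+1$. If $R$ belongs to the basis (I), then $|\hat R|\le n^{\deg R}e^{O(n^2)}$ on $\mathcal D_n$.
\end{proposition}

\begin{proof} For $R$ in the basis (I), the function $\hat R$ is obtained by applying $s^{2i}(\delta+\var+\var^2)^k$ to $F^2$ or to $(\delta F)^2-F\delta^2F$. These two series contain only monomials $s^mx^j$ with $m\ge j^2+j$. By Proposition \ref{ptau}(a) and the inequality $(m+1)^k\le k!\,e^{m+1}$, on $\mathcal D_n$ one has
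$$|\hat R|\le n^{4i}\sum_m\big(C'(m+1)\big)^k\frac{(C'n^2)^m}{m!}\le n^{4i}k!\,e^{O(n^2)}\le n^{4i+2k}e^{O(n^2)}.\qedhere$$
\end{proof}

\subsection{$p$-adic estimates}

By (\ref{lead}), the surface $\var=0$ is the graph of a power series $y=\chi(q,\tq)=\sum_{k\ge1}\chi_k$. Here $\chi_k$ is a form of ordinary degree $k$ in $q,\tq$. The invariance of the graph means that
\begin{equation}\chi_1=q-\tq,\qquad k\chi_k=-2\sum_{i+j=k}\chi_i\,(q\partial_q-\tq\partial_{\tq})\chi_j\quad(k\ge2).\label{chi}\end{equation}
Set $\eta=y-\chi$. For a prime $p$ set $\varrho=p^{-2/(p-1)}$, and define a submultiplicative norm by
$$\Big\|\sum c_{a,b,i}\,q^a\tq^b\eta^i\Big\|_p=\sup|c_{a,b,i}|_p\,\varrho^{a+b}p^{-i}.$$

\begin{lemma}\label{lchi} The forms $\chi_k$ with $k<p$ have $p$-integral coefficients. For $k\ge p$ one has $\|\chi_k\|_p\le1/p$. In particular, $\|R\|_p\le1$ for every $R\in\zz[q,\tq,y]$.
\end{lemma}

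\begin{proof} For an integer $M\ge2$ set $\nu_M(k)=\max(2\lfloor k/M\rfloor-1,0)$. For $i,j\ge1$ one has $\nu_M(i)+\nu_M(j)\le\nu_M(i+j)$. The inequality is strict if $M$ divides $i+j$. By induction, (\ref{chi}) shows that the exponent of $p$ in the denominator of $\chi_k$ is at most $\nu_p(k)+\nu_{p^2}(k)+\dots$. This sum is zero for $k<p$ and at most $\frac{2k}{p-1}-1$ for $k\ge p$.
\end{proof}

\begin{lemma}\label{lpad} If $p$ is odd and $R$ belongs to the basis (II), then $\|R\|_p\le p^{2-(\deg R)/p}$.
\end{lemma}

\begin{proof} Let $a\le0\le b$. We claim that $K_{a,b}(q,\tq,\chi)$ vanishes at the origin to order greater than $\min(-a,b)$. It vanishes there, because $d_0=y$. On the graph, $\delta$ multiplies a lowest homogeneous part of degree $k\ge1$ by $k$, and so preserves the order. The claim now follows from (\ref{dk}) by induction.

Set $m=(p-1)/2$, and let $-a,b\ge m-1$. By Lemma \ref{lchi}, replacing $y=\chi+\eta$ by $\chi_1+\dots+\chi_{p-1}$ changes $K_{a,b}$ by a series of norm at most $1/p$. The result has $p$-integral coefficients and order at least $m$. Since $\varrho^m=1/p$, we get $\|K_{a,b}\|_p\le1/p$.

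Consider the product
$$\begin{pmatrix}d_b&q_{b-1}\\1&0\end{pmatrix}\cdots\begin{pmatrix}d_a&q_{a-1}\\1&0\end{pmatrix}=\begin{pmatrix}K_{a,b}&q_{a-1}K_{a+1,b}\\ K_{a,b-1}&q_{a-1}K_{a+1,b-1}\end{pmatrix}.$$
For $[a,b]=[-m,m]$, all its entries have norm at most $1/p$. Modulo $p$, shifting the indices by $p$ acts as the symmetry, and the symmetry preserves the norm. So the same bound holds for every block $[jp-m,jp+m]$.

The interval $[1,2k]$ contains at least $2k/p-2$ of these disjoint blocks. Hence, $\|K_k\|_p=\|\wt K_k\|_p\le p^{2-2k/p}$. Finally, $\|t\|_p\le p^{-4/p}$ and $\|\tq\|_p\le p^{-2/p}$.
\end{proof}

Set $\Pi_k=\prod_{2<p\le n}p^{\lfloor k/p\rfloor}$. Let $\mathcal L\subset\mce_\zz(W)$ be the sublattice spanned by the elements $\Pi_{W-\deg R}\,R$, where $R$ runs over the basis (II). By Lemmas \ref{lchi} and \ref{lpad},
\begin{equation}\|R\|_p\le p^3|\Pi_W|_p\qquad\text{for all }R\in\mathcal L\text{ and all }p.\label{lat}\end{equation}
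For an integer $\lambda\ge n$ define the positive rational numbers
$$D_{m,i}=\Pi_W^{-1}\prod_{p\le\lambda}p^{\lceil2m/(p-1)\rceil+i+3}.$$
For $\lambda,i=O(n)$ and $k,m=O(n^2)$, the estimates of Chebyshev and Mertens give
\begin{equation}\Pi_k=n^ke^{O(n^2)},\qquad D_{m,i}=n^{2m-W}e^{O(n^2)}.\label{mer}\end{equation}

\begin{proposition}\label{pden} Let $R\in\mathcal L$.

(a) If $g_{m',i'}=0$ whenever $m'+\lambda i'<m+\lambda i$, then $D_{m,i}\,g_{m,i}\in\zz[x^{\pm1}]$.

(b) Let $N\le\lambda$ be a positive integer such that $N\xi$ and $N/\xi$ are algebraic integers. If $\gamma_{m',i',j'}=0$ whenever $m'+\lambda(i'+j')<m+\lambda(i+j)$, then $N^mD_{m,i}\,\gamma_{m,i,j}$ is an algebraic integer.
\end{proposition}

\begin{proof} (a) Put $q=sf$, $\tq=s/f$. By (\ref{lead}) and the definition of $\eta$,
$$f=x+O(s),\qquad \eta=\var(1+O(s)),\qquad F=1+O(s).$$
Give $s$ the weight $1$, and $\var$, $\eta$ the weight $\lambda$. Then $\hat R$ in the variables $(s,x,\var)$ and $R$ in the variables $(s,f,\eta)$ have the same part of lowest weight. So $g_{m,i}(f)$ is the coefficient of $s^m\eta^i$ in $R$.

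For $p\le\lambda$, its coefficients have $p$-adic absolute value at most $\|R\|_p\varrho^{-m}p^i$, and we apply (\ref{lat}). For $p>\lambda$, replace $\eta$ by $y-\chi_1-\dots-\chi_\lambda$. This does not change the part of lowest weight. The new expansion of $R$ is $p$-integral, by Lemma \ref{lchi}.

(b) Write $f_\xi^{\pm1}=\sum f_k^\pm s^k$. The equations $\delta f^{\pm1}=\pm2yf^{\pm1}$ and $\delta y=s(f-f^{-1})$ give
$$kf_k^\pm=\pm2\sum_{j=1}^k\frac{f_{j-1}^+-f_{j-1}^-}j\,f_{k-j}^\pm.$$
In terms of the numbers $k!^2f_k^\pm$, this recursion has the integer coefficients $\pm2\binom kj\binom{k-1}{j-1}$. So $k!^2f_k^\pm$ is an integer polynomial of degree at most $k+1$ in $\xi,\xi^{-1}$.

Put $f=f_\xi(s)(1+\eta_1)$. Then $\eta_1-\theta$ lies in the ideal $s\cdot(\var,\theta)$. Give $\theta$ and $\eta_1$ the weight $\lambda$. As in (a), $\gamma_{m,i,j}$ is the coefficient of $s^m\eta^i\eta_1^j$ in $R$.

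At a place over $p\le\lambda$, use the Gauss norm with $|s|=\varrho|N|_p$, $|\eta|=1/p$, $|\eta_1|=1$. Since $|k!|_p^2\ge\varrho^k$, the series $q$ and $\tq$ have norm at most $\varrho$. Hence,
$$|\gamma_{m,i,j}|\le\|R\|_p(\varrho|N|_p)^{-m}p^i,$$
and we apply (\ref{lat}). At a place over $p>\lambda$, truncate both $\chi$ and $f_\xi$ at degree $\lambda$ and argue as in (a). Here $\xi$ is a unit.
\end{proof}

\section{The auxiliary polynomial. Proof of the key lemma}

Suppose that all the Laurent coefficients of $f_\xi$ at $s_0$ are algebraic. Since $1/f_\xi=f_{1/\xi}$, we can assume that $s_0$ is not a zero of $f_\xi$. Then $\tq=-\delta^2\log F$ is regular at $s_0$, so $F(s_0,\xi,0)\ne0$. The point $P=\Psi(s_0,\xi,0)\in\Gamma$ has coordinates in a number field. Let $\dd$ be the degree of this field.

By (\ref{lead}), the Jacobian of $\Psi$ is non-zero at $(s,\xi,0)$ for small $s\ne0$. Since $\Psi$ commutes with the flows, it is non-zero at $(s_0,\xi,0)$ too. So $(s,\theta,\var)$ are local coordinates at $P$, and $\ga=(\var,\theta)$. Fix
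$$\alpha=\frac1{16C_*\dd},\qquad \kappa=\Big\lceil\frac{200}{\alpha^2}\Big\rceil,\qquad W=\lfloor\alpha n^2\rfloor.$$

\subsection{Construction and extrapolation}

\begin{proposition}\label{paux} For every large $n$ there is a non-zero $R\in\mathcal L$ with the following properties.

(a) Its coordinates in the basis (I) and its values $\hat R$ on $\mathcal D_n$ are at most $n^We^{O(n^2)}$ in modulus.

(b) $g_{m,i}=0$ whenever $m+\kappa ni<n^2$.
\end{proposition}

\begin{proof} Let $\mathcal N\ge W^2/16$ be the rank of $\mce_\zz(W)$, and let $H>1$. Consider the integer combinations $\sum c_EE$ of the basis (I) with $0\le c_E\le Hn^{W-\deg E}$. By Lemma \ref{lbas} and (\ref{mer}), at least $(He^{-C_1n^2})^{\mathcal N}$ of them lie in one coset of $\mathcal L$. Here $C_1$ does not depend on $n$ or $H$.

By Proposition \ref{psize}, the difference $R$ of any two of them satisfies $|\hat R|\le Hn^We^{O(n^2)}$ on $\mathcal D_n$. So for the pairs $(m,i)$ in (b), the coefficients of $g_{m,i}$ are at most $Hn^{W-2m}e^{O(n^2)}$.

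Condition (b) consists of at most $n^2(n/\kappa+1)(2n+3)\le\mathcal N/2$ linear equations. Order them by increasing $m+\kappa ni$. For each equation in turn, keep a largest subset of our combinations on which its left-hand side is constant.

The differences of the combinations kept so far satisfy all the earlier equations. So Proposition \ref{pden}(a) with $\lambda=\kappa n$ applies to them. By (\ref{mer}), the next left-hand side takes at most $He^{C_1n^2}$ values, after increasing $C_1$. For $H=e^{4C_1n^2}$, at least two combinations survive all the steps. Let $R$ be their difference.
\end{proof}

\begin{proposition}\label{pext} Let $n^2/4\le S=O(n^2)$ and $k=O(n)$. Suppose that all the $G_{i,j}$ with $i+j<k$ vanish at $0$ to order at least $S$. Then, for large $n$, they vanish at $s_0$ to order at least $T=\lceil S/(4\dd)\rceil$. Equivalently, $R\in(t-t_0)^T+\ga^k$.
\end{proposition}

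\begin{proof} Let $\Omega$ be the polynomial defining $\mcu$ in (\ref{cub}). Consider the three vector fields $\Omega_a\partial_b-\Omega_b\partial_a$, where $a,b\in\{h,w,v\}$. They have integer coefficients and span the tangent plane of the fiber $\{t=t_0\}$ at $P$. Let
$$\beta=(\partial_1\cdots\partial_\nu\,\delta^jR)(P),\qquad \nu<k,\quad j<T,$$
where each $\partial_i$ is one of these fields. It suffices to show that all these numbers vanish. Indeed, then each $\delta^jR$ with $j<T$ vanishes at $P$ to order $k$ along the fiber, and we expand $R$ along the flow.

Write the basis (I) as polynomials in $t,h,w,v$, using (\ref{vfu}) and $\tq=tw$. To compute $\beta$, we apply at most $W/2+T+k$ first order operators to each monomial $t^i$ or $t^{i+1}w$. Each operator raises the degree by $O(1)$ and multiplies the sum of the moduli of the coefficients by $O(n^2)$. By Proposition \ref{paux}(a), all the conjugates of $\beta$ are therefore at most $n^{2W+2T}e^{O(n^2)}$. Also, $\beta$ has a denominator of size $e^{O(n^2)}$.

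The terms of (\ref{hat}) with $i+j\ge k$ do not contribute to $\beta$, since $\ga^k$ is $\delta$-invariant. By the Schwarz lemma, the sum of the other terms is at most $n^{W-2S}e^{O(n^2)}$ on a fixed neighborhood of $P$. Cauchy's inequalities give $|\beta|\le n^{W-2S+2T}e^{O(n^2)}$.

Hence, after clearing the denominator, the norm of $\beta$ is an integer of modulus at most
$$n^{2\dd(W+T)-2S}e^{O(n^2)}\le n^{-S}e^{O(n^2)}<1.$$
Therefore $\beta=0$.
\end{proof}

Next we choose a leading term of $\hat R$. Let $\mathfrak b$ be one of the ideals $(\var)$ and $\ga=(\var,\theta)$. Let $k(m)\le\infty$ be the $\mathfrak b$-adic order of the coefficient of $s^m$ in $\hat R$. From now on we set
$$\lambda=64\kappa^3n,\qquad k'=\Big\lfloor\frac{n^2}{4\lambda}\Big\rfloor=\Big\lfloor\frac n{256\kappa^3}\Big\rfloor.$$

\begin{proposition}\label{plead} Let $m$ minimize $m+\lambda k(m)$, and let $k=k(m)$. Then $m=O(n^2)$ and $k=O(n)$. If $i+j<k+k'$ and $G_{i,j}=O(s^m)$, then
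\begin{equation}|D_{m,i}\,\gamma_{m,i,j}|\le n^{-n^2/(8\dd)}e^{O(n^2)}.\label{gain}\end{equation}
\end{proposition}

\begin{proof} We claim that $k(m_1)\le n/(4\kappa)$ for some $m_1<16\kappa^2n^2$. Otherwise Proposition \ref{pext} applies with $S=16\kappa^2n^2$ and $k_1=\lfloor n/(4\kappa)\rfloor+1$ in place of $k$. It gives
$$(T-C_*W)k_1^2\ge\frac12Tk_1^2>\frac{n^4}{8\dd}>C_*W^2,$$
which contradicts Proposition \ref{pzero}.

Hence, $m+\lambda k<\lambda n/(2\kappa)$. So $m=O(n^2)$ and $k<n/(2\kappa)$. By Proposition \ref{paux}(b), $m+\kappa nk\ge n^2$, and thus $m\ge n^2/2$. By minimality, $k(m')\ge k+k'$ for all $m'<n^2/4$.

By Proposition \ref{pext}, the entire functions $G_{i,j}$ with $i+j<k+k'$ vanish at $s_0$ to order $T\ge n^2/(16\dd)$. Apply the maximum principle to $G_{i,j}(s)s^{-m}(s-s_0)^{-T}$ on the disk $|s|\le n^2$. We get
$$|\gamma_{m,i,j}|\le n^{W-2m-2T}e^{O(n^2)}.$$
Together with (\ref{mer}), this gives (\ref{gain}).
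\end{proof}

\subsection{The number $\xi$ is algebraic}

\begin{lemma}\label{lgel} Let $\xi\in\cc$ and $c>0$. Suppose that for every large $n$ there is a non-zero $Q_n\in\zz[x]$ of degree $O(n)$, with coefficients at most $e^{O(n^2)}$, such that $|Q_n|\le n^{-cn^2}$ on the disk $|x-\xi|\le n^{-n}$. Then $\xi$ is algebraic.
\end{lemma}

\begin{proof} Set $\ell_n(a)=\min(\log^+|a-\xi|^{-1},\,n\log n)$. For a non-zero $Q\in\zz[x]$ with Mahler measure $M(Q)$, set
$$U_n(Q)=\sum_{Q(a)=0}\ell_n(a),\qquad V_n(Q)=n\deg Q+\log M(Q).$$
Roots are counted with multiplicity, so both quantities are additive under products. Jensen's formula on the disk gives $U_n(Q_n)\ge cn^2\log n$, while $V_n(Q_n)=O(n^2)$. Hence, $Q_n$ has a non-constant irreducible factor $P_n$ with
\begin{equation}U_n(P_n)\ge c'V_n(P_n)\log n,\label{fac}\end{equation}
where $c'>0$ does not depend on $n$.

Suppose that $P_n\ne\pm P_{n+1}$. For roots $a$ of $P_n$ and $b$ of $P_{n+1}$ one has
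$$\log|a-b|\le\log2+\log^+|a|+\log^+|b|-\min(\ell_n(a),\ell_{n+1}(b)).$$
The minimum is at least $\ell_n(a)\ell_{n+1}(b)/((n+1)\log(n+1))$. Summing over the pairs of roots and using (\ref{fac}) gives
$$0\le\log|\operatorname{Res}(P_n,P_{n+1})|\le V_n(P_n)V_{n+1}(P_{n+1})\Big(\frac3n-\frac{c'^2\log n}{n+1}\Big).$$
This is false for large $n$. So $P_n$ is eventually constant up to sign. By (\ref{fac}), $U_n(P_n)\to\infty$. Hence, $\xi$ is a root of this polynomial.
\end{proof}

Apply Proposition \ref{plead} with $\mathfrak b=(\var)$, and set
$$Q_n(x)=x^{\lceil\sqrt m\rceil+1}D_{m,k}\,g_{m,k}(x).$$
By Propositions \ref{psize} and \ref{pden}(a), this is a non-zero integer polynomial of degree $O(n)$. By Proposition \ref{paux}(a), Cauchy's inequalities and (\ref{mer}), it is at most $e^{O(n^2)}$ on the annulus $\mathcal A$.

By the choice of $m$, all the functions $G_{k,j}$ are $O(s^m)$. So (\ref{gain}) bounds the first $k'$ Taylor coefficients of $D_{m,k}\,g_{m,k}$ at $\xi$. On the disk $|x-\xi|\le n^{-n}$ we get
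$$|Q_n|\le\big(n^{-n^2/(8\dd)}+n^{-nk'}\big)e^{O(n^2)}.$$
Since $k'$ grows linearly in $n$, Lemma \ref{lgel} shows that $\xi$ is algebraic.

\subsection{End of the proof}

Fix a positive integer $N$ such that $N\xi$ and $N/\xi$ are algebraic integers. Apply Proposition \ref{plead} with $\mathfrak b=\ga$. Choose $i,j$ with $i+j=k$ and $\gamma_{m,i,j}\ne0$. By Proposition \ref{pden}(b),
$$\beta=N^mD_{m,i}\,\gamma_{m,i,j}$$
is a non-zero integer of the field $\qq(\xi)$.

The number $\gamma_{m,i,j}$ is the coefficient of $\theta^j$ in $g_{m,i}(\xi(1+\theta))$. The Laurent polynomial $D_{m,i}\,g_{m,i}$ has exponents $O(n)$ and rational coefficients of modulus at most $e^{O(n^2)}$. So all the conjugates of $\beta$ are at most $e^{O(n^2)}$.

By the choice of $m$, one has $G_{i,j}=O(s^m)$, so (\ref{gain}) applies. Therefore
$$1\le|\operatorname{Norm}_{\qq(\xi)/\qq}\beta|\le n^{-n^2/(8\dd)}e^{O(n^2)}.$$
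This is false for large $n$. Lemma \ref{lkey} is proved. This completes the proof of Theorems \ref{tmain} and \ref{tlin} and their corollaries.

\section{Open problems}

Theorem \ref{tmain} says nothing about the boundary points at which the monodromy is non-trivial.

\begin{conjecture} Let $B\ge0$, $A\ne0$ and $\omega$ be algebraic, and let $(B,A)$ lie in the boundary of a phase-lock area. Then the conjugate Heun equation has a polynomial solution. In particular, $B/\omega\in\zz$.
\end{conjecture}

Siegel's theorem implies Bourget's hypothesis: Bessel functions of different non-negative integer orders have no common non-zero roots. Its nonlinear analogue does not follow from our results.

\begin{conjecture} Let $\omega$ be algebraic and $0\le r<r'$. Then no constriction of $L_r$ has the same ordinate as a constriction of $L_{r'}$.
\end{conjecture}

\end{document}
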